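\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FC}{\overline{FC}}
\newcommand{\cS}{\mathcal S}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Distal actions of solvable groups and ergodic actions of nilpotent groups}
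\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a compactly generated solvable group $\Ga$ act by automorphisms on a locally compact group. We prove that the action is distal as soon as every element of $\Ga$ is distal. The theorem covers a larger class, which contains all generalized $\FC$-groups, and it answers a question of Jaworski and Raja. It fails for a two-generator elementary amenable group. For actions of $\sigma$-compact solvable groups on compact groups we replace compact generation by a necessary and sufficient condition. We also prove that an ergodic action of a finitely generated virtually nilpotent group on a compact group contains an ergodic automorphism under a descending chain condition, and that no other finitely generated solvable group has this property.
\end{abstract}

\section{Introduction}

Throughout, $\Ga$ is a locally compact group. An action of $\Ga$ on a locally compact group $G$ means a jointly continuous action by automorphisms. Metrizability is assumed only where stated.

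\begin{definition}
An action is \emph{distal} if $e\notin\overline{\Ga(x)}$ whenever $x\neq e$. It is \emph{pointwise distal} if every cyclic subgroup of $\Ga$ acts distally. An action on a compact group is \emph{ergodic} if invariant Borel sets have Haar measure $0$ or $1$, and an automorphism is ergodic if the group it generates is.
\end{definition}

Raja \cite{R1} studied local to global correspondences: when can distality, or the failure of ergodicity, be read off from the single elements of $\Ga$? Call a locally compact group an $\FC$-group if its conjugacy classes are relatively compact. A \emph{generalized $\FC$-group} has a finite series of closed normal subgroups whose factors are compactly generated $\FC$-groups. Pointwise distal actions of such groups are distal. This is Theorem 3.1 of \cite{R1} for compact metrizable $G$, and Raja and Shah \cite[Theorem 3.6]{RS2} extended it to every locally compact $G$.

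A discrete generalized $\FC$-group is virtually polycyclic. Jaworski and Raja proved that pointwise distal actions of virtually polycyclic groups on totally disconnected groups are equicontinuous, and they asked whether this holds for finitely generated solvable groups \cite[after Corollary 2.4]{JR}. We show that it does. In fact the factors of the series need not be compactly generated, provided $\Ga$ itself is.

\begin{definition}
A subset of $\Ga$ is \emph{tame} if it lies in a finite product of compact sets and cyclic subgroups. An \emph{$\FC$-series} of length $d$ is a chain $\Ga_0\supset\Ga_1\supset\dots\supset\Ga_d=\{1\}$ of closed normal subgroups of $\Ga$ in which every $\Ga_i/\Ga_{i+1}$ is an $\FC$-group. We call $\Ga$ \emph{$\FC$-solvable} if it has such a series with $\Ga_0=\Ga$. The class $\cS$ consists of the compactly generated groups $\Ga$ having an $\FC$-series with $\Ga=B\Ga_0$ for some tame set $B$.
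\end{definition}

The class $\cS$ contains all generalized $\FC$-groups and all compactly generated virtually solvable groups. It also contains $F\wr\Z$ for any finite group $F$ and, by bounded generation \cite{CK}, groups such as $\Z\wr SL_3(\Z)$.

Our main result, Theorem \ref{main}, is that \emph{every pointwise distal action of a group in $\cS$ on a locally compact group is distal}. On totally disconnected groups such an action is equicontinuous (Theorem \ref{td}). Compact generation cannot simply be dropped \cite[Example 3.1]{R1}, but for actions on compact groups Theorem \ref{crit} gives the exact condition that replaces it. Example \ref{ex} shows that one locally finite factor in the series can destroy the conclusion.

Two algebraic steps of the proof have predecessors for discrete solvable groups. For these, Corollary \ref{permS} follows from a theorem of Passman \cite{Pa}. Proposition \ref{lin} belongs to the theory of constrained modules, introduced by Kropholler \cite{Kr} and treated for finitely generated solvable groups by Brookes \cite{Bro}. We claim no novelty for these two steps in that case. We give independent proofs that apply to all of $\cS$.

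The last section concerns ergodic automorphisms. On a connected finite-dimensional compact abelian group, an ergodic group $\Ga$ contains an ergodic element if it is abelian \cite{Be} or nilpotent \cite[Theorem 4.2]{R1}; see \cite{BG} for hereditarily ergodic solvable groups. Without finite dimension a descending chain condition is needed. Under it the result is known for finitely generated abelian $\Ga$, by Schmidt \cite{Sc} on compact abelian groups and by Raja \cite{R2} on all compact metrizable groups. Theorem \ref{erg} extends this to virtually nilpotent $\Ga$, and Theorem \ref{conv} shows that no further solvable group can be added.

\section{Actions on sets}

This section treats permutation actions, on which the next three sections rely. We begin with two facts about generation.

\begin{lemma}[Schreier]\label{sch}
Let $S=S^{-1}$ generate $\Ga$, let $N$ be a subgroup, and let $\Ga=TN$, where $1\in S\cap T$. Then $N\cap T^{-1}ST$ generates $N$.
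\end{lemma}

\begin{proof}
Let $N'$ be the subgroup so generated. The set $TN'$ is stable under left multiplication by $S$, so it is $\Ga$. Since $T\cap N\subset N'$, we get $N=N'$.
\end{proof}

\begin{lemma}\label{fc}
In an $\FC$-group, the closed normal subgroup $N$ generated by a finite set is tame.
\end{lemma}

\begin{proof}
The group $N$ is a compactly generated $\FC$-group. The commutator subgroup of such a group has compact closure $C$ \cite[Theorem 3.20]{GM}. So $N/C$ is the product of $\mathbb R^a\times\Z^b$ and a compact group, and is tame. Compact sets and cyclic subgroups lift to $N$.
\end{proof}

Let $\Ga$ act on a set $X$ with open stabilizers. Call $B\subset\Ga$ \emph{bounded} if $Bx$ and $B^{-1}x$ are finite for all $x\in X$. Compact sets are bounded, and so are finite unions and products of bounded sets. Call the action \emph{periodic} if it has open stabilizers and every cyclic subgroup is bounded. In a periodic action all tame sets are bounded.

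\begin{proposition}\label{perm}
In a periodic action of an $\FC$-solvable group $\Ga$, every bounded set $S$ generates a subgroup with finite orbits.
\end{proposition}

\begin{proof}
We use induction on the length $d$ of the series, the case $d=0$ being trivial. Enlarge $S$ so that it is symmetric and contains a compact neighbourhood of $1$. Open subgroups inherit the series, so we may assume $\Ga=\gen S$. Fix $x\in X$, with stabilizer $H$, and put $A=\Ga_{d-1}$ and $Y=Ax$.

The induction hypothesis applies to $\Ga/A$ acting on $A\backslash X$. So the stabilizer $\Lambda=AH$ of $Y$ has finite index. By Lemma \ref{sch}, $\Lambda$ has a bounded symmetric generating set $S'$. Choose a finite $F\subset A$ with $S'x\subset Fx$. The set $R=H\cap F^{-1}S'$ is bounded and $S'\subset FR$. Hence $R$ generates $H$ modulo $H\cap A$.

The group $H\cap A$ has finite orbits on $Y$. Indeed, for $h\in H\cap A$ and $a\in A$ we have $hax=(hah^{-1})x$, and the conjugacy class of $a$ in $A$ is relatively compact. Next, $H/(H\cap A)$ is isomorphic to an open subgroup of $\Ga/A$, it acts periodically on $(H\cap A)\backslash Y$, and the image of $R$ is a bounded generating set. By induction its orbits are finite. Thus $H$ has finite orbits on $Y$.

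It follows that $HS'x=F_1x$ for a finite $F_1\subset A$, so $HS'\subset F_1H$. The set $\gen{F_1}H$ is then stable under right multiplication by $S'$, and equals $\Lambda$. So $Y=\gen{F_1}x$, which is finite by Lemma \ref{fc}. As $\Lambda$ has finite index, $\Ga x$ is finite.
\end{proof}

\begin{corollary}\label{permS}
Every periodic action of a group in $\cS$ has finite orbits.
\end{corollary}

\begin{proof}
Write $\Ga=B\Ga_0$ with $B$ tame and $1\in B$. By Lemma \ref{sch}, $\Ga_0$ is generated by a tame set. So $\Ga_0x$ is finite, and hence so is $B\Ga_0x$.
\end{proof}

\section{Totally disconnected groups}

Here $\Ga$ acts on a totally disconnected locally compact group $G$. The stabilizer in $\Ga$ of a compact open subgroup of $G$ is open. A set $B\subset\Ga$ is \emph{equicontinuous} if $\bigcap_{b\in B\cup B^{-1}}b(U)$ is open for every compact open subgroup $U$. Compact sets are equicontinuous, and so are finite unions and products of equicontinuous sets.

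The first lemma is contained in \cite[Proposition 2.1]{JR} when $G$ is metrizable. We include a direct proof.

\begin{lemma}\label{one}
If $\alpha$ is a distal automorphism of $G$, then $\gen\alpha$ is equicontinuous.
\end{lemma}

\begin{proof}
Let $U$ be a compact open subgroup and $P=\bigcap_{n\ge0}\alpha^{-n}(U)$, so that $\alpha(P)\subset P$. The closure of $\{\alpha^n|_P:n\ge1\}$ in $P^P$ consists of homomorphisms, and by Ellis's lemma it contains an idempotent $p$. For $x\in P$ we have $p(x^{-1}p(x))=e$, so distality gives $x=p(x)\in\alpha(P)$. Hence $\alpha^{-1}(P)=P\subset U$.

By compactness, $\bigcap_{n=1}^k\alpha^{-n}(U)\subset U$ for some $k$. Then $V=\bigcap_{n=0}^{k-1}\alpha^{-n}(U)$ satisfies $\alpha^{-1}(V)\subset V$, so $V\subset\bigcap_{n\ge0}\alpha^n(U)$. The same argument applies to $\alpha^{-1}$.
\end{proof}

When $G$ is not compact, a distal automorphism can have infinite orbits on the set of compact open subgroups. The next lemma lets us use Proposition \ref{perm} in spite of this.

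\begin{lemma}\label{loc}
\begin{enumerate}
\item[(a)] If $B$ is equicontinuous, then $\{b(V):b\in B\}$ is finite for some compact open subgroup $V$.
\item[(b)] Let $\Ga$ be $\FC$-solvable and pointwise distal. If an equicontinuous set $R$ stabilizes a compact open subgroup $V$, then $\gen R$ is equicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many subgroups lie between two given compact open subgroups. We use this in both parts.

(a) We may assume $1\in B=B^{-1}$. Take a compact open subgroup $U$ and put $V=\bigcap_{b\in B}b(U)$. Every $b(V)$ lies between the open subgroup $\bigcap_{b'\in B}b'(V)$ and $U$.

(b) The stabilizer $H$ of $V$ is open, hence $\FC$-solvable. It acts on the set $X$ of open subgroups of $V$. A subset of $H$ is equicontinuous exactly when it is bounded on $X$. So the action on $X$ is periodic by Lemma \ref{one}, and Proposition \ref{perm} applies.
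\end{proof}

\begin{theorem}\label{td}
Let $\Ga\in\cS$ be pointwise distal on a totally disconnected locally compact group $G$. Then $G$ has arbitrarily small $\Ga$-invariant compact open subgroups. In particular $\Ga$ is distal.
\end{theorem}

\begin{proof}
Tame sets are equicontinuous by Lemma \ref{one}. We construct equicontinuous sets $T_i$ containing $1$ with $\Ga=T_i\Ga_i$. The case $i=d$ is the theorem, and $T_0$ exists by the definition of $\cS$.

Suppose $T_i$ is given and $i<d$. By Lemma \ref{sch}, $\Ga_i$ has an equicontinuous generating set $S_i$. Lemma \ref{loc}(a) gives a compact open subgroup $V$ and a finite $F\subset S_i$ such that each $s(V)$, $s\in S_i$, equals some $f(V)$, $f\in F$. The set
\[
R=\{r\in F^{-1}S_i:r(V)=V\}
\]
is equicontinuous, and $\Ga_i=\gen{F,R}$. Lemma \ref{loc}(b), applied to $\Ga_i$, shows that $\gen R$ is equicontinuous.

Let $N/\Ga_{i+1}$ be the closed normal subgroup of $\Ga_i/\Ga_{i+1}$ generated by the image of $F$. Then $\Ga_i=\gen RN$. By Lemma \ref{fc}, $N\subset B'\Ga_{i+1}$ for a tame set $B'$ containing $1$. Take $T_{i+1}=T_i\gen RB'$.
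\end{proof}

\section{Rational representations}

We turn to the modules that arise as duals of connected compact abelian groups. Call a representation of $\Ga$ on a $\Q$-vector space $V$ \emph{quasi-unipotent} if stabilizers are open and, for all $\ga\in\Ga$ and $v\in V$, we have $(\ga^m-1)^kv=0$ for some $m,k\ge1$. Call it \emph{locally finite} if every orbit spans a finite-dimensional space. Unipotent elements have infinite orbits, so Section 2 does not apply directly. We pass to their logarithms.

Fix $\Ga\in\cS$ with its series, a compact symmetric generating set $S\ni1$, and a quasi-unipotent representation $V$. The letter $W$ always denotes a finite-dimensional subspace of $V$. If $B$ is tame, then $BW$ spans a finite-dimensional space.

Let $E=\operatorname{End}_\Q(V)$ and $W^\perp=\{y\in E:yW=0\}$. Give $E$ the topology in which the $W^\perp$ form a basis of neighbourhoods of $0$. Multiplication is separately continuous, and $\Ga$ acts by $\ga\cdot y=\ga y\ga^{-1}$. For fixed $y$ and $W$, the map $\ga\mapsto(\ga\cdot y)|_W$ is locally constant.

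For $\ga\in\Ga$ define $n_\ga\in E$ to be $m^{-1}\log\ga^m$ on any finite-dimensional $\ga$-invariant subspace on which $\ga^m$ is unipotent. It is well defined and locally nilpotent, with $g\cdot n_\ga=n_{g\ga g^{-1}}$ and $n_{\ga^{-1}}=-n_\ga$. On a given $W$ we have $\ga^m=\exp(mn_\ga)$ for all sufficiently divisible $m$.

A \emph{curve} is a map $c\colon\Z\to\Ga$ given by a formula $c(m)=\ga_1^m\cdots\ga_k^m$. We put $\dot c=n_{\ga_1}+\dots+n_{\ga_k}$. Given $c$, $W$ and $y\in E$, there is $N\ge1$ such that on $N\Z$ the maps
\begin{equation}\label{poly}
m\mapsto c(m)|_W\qquad\text{and}\qquad m\mapsto(c(m)\cdot y)|_W
\end{equation}
are polynomial, with linear coefficients $\dot c|_W$ and $[\dot c,y]|_W$. Indeed, all vectors met in evaluating these products lie in one finite-dimensional space, so each $\ga_j^{\pm m}$ may be replaced by $\exp(\pm mn_{\ga_j})$.

Say that $c$ has \emph{level $i$} if $c(\Z)\subset\Omega\Ga_i$ for some compact $\Omega\subset\Ga$. Let $\fu$ be the closed span of all the $n_\ga$, and let $\fu_i$ be the closed span of the $\dot c$ with $c$ of level $i$. These subspaces are $\Ga$-invariant, and $\fu\supset\fu_0\supset\dots\supset\fu_d$.

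\begin{lemma}\label{filt}
\begin{enumerate}
\item[(a)] Every closed $\Ga$-invariant subspace $\fv$ of $E$ satisfies $[\fu,\fv]\subset\fv$. A closed subspace stable under $\ad n_\ga$ is stable under conjugation by $\exp(\pm n_\ga)$.
\item[(b)] $\fu_d=0$.
\item[(c)] $\Ga_0$ acts trivially on $\fu/\fu_0$. For $i<d$, $\Ga_i$ acts trivially on $\fu_i/\fu_{i+1}$.
\item[(d)] $[\fu_i,\fu_i]\subset\fu_{i+1}$ for $i<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\in\fv$ the second polynomial in \eqref{poly} takes values in $\fv|_W$, hence so does its linear coefficient. Thus $[n_\ga,y]\in\fv+W^\perp$ for all $W$, which gives the first claim. For the second, the series $\sum_k(\pm\ad n_\ga)^ky/k!$ converges in $E$ to the conjugate of $y$.

(b) If $c$ has level $d$, the first polynomial in \eqref{poly} takes finitely many values. It is therefore constant.

(c) For $g\in\Ga$, the curve $c'(m)=gc(m)g^{-1}c(m)^{-1}$ has $\dot c'=g\cdot\dot c-\dot c$. If $g\in\Ga_0$, then $c'$ has level $0$. Now let $g\in\Ga_i$ and $c(m)=k_mg_m$, with $k_m$ in a compact set and $g_m\in\Ga_i$. Then $c'(m)=gk_m(g_mg^{-1}g_m^{-1})k_m^{-1}$. This has level $i+1$ because $\Ga_i/\Ga_{i+1}$ is an $\FC$-group.

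(d) Let $c(m)=k_mg_m$ as before and $y\in\fu_i$. By (c), $c(m)\cdot y\equiv k_m\cdot y$ modulo $\fu_{i+1}$. So the second polynomial in \eqref{poly} takes finitely many values modulo $\fu_{i+1}|_W$. Hence $[\dot c,y]\in\fu_{i+1}+W^\perp$ for all $W$.
\end{proof}

We shall descend along this filtration, proving the following statements.

\begin{itemize}
\item[$(T_i)$] For all $x\in\fu$ and all $W$, the span of $\Ga\cdot x$ has finite dimension modulo $\fu_i+W^\perp$.
\end{itemize}

\begin{lemma}\label{pbw}
Assume $(T_i)$. For every $W$ there is a finite-dimensional $W'\supset W$ with the following property.
\begin{enumerate}
\item[(a)] If $i=d$, then $\Ga W\subset W'$.
\item[(b)] If $i<d$, put $C(W)=\fu_{i+1}+(\fu_i\cap W^\perp)$. Then $\fu_i\cap W'^\perp\subset\ga\cdot C(W)$ for all $\ga\in\Ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in V^r$ be a basis of $W$, and let $U\subset GL(V)$ be generated by all $\exp n_\ga$. The group $\Ga$ normalizes $U$ and so permutes the $U$-orbits in $V^r$. This action is periodic, because on any given tuple some power $\ga^m$ agrees with $\exp(mn_\ga)$. By Corollary \ref{permS}, the $\Ga$-orbit of $Uw$ is a finite set $\{Uw_1,\dots,Uw_p\}$, where $w_1=w$.

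There are only finitely many tuples $sw_j$ with $s\in S$, and each has the form $uw_k$ with $u\in U$. Writing out these $u$ involves only finitely many elements $\ga$. Let $\Sigma$ be the set of all $\Ga$-conjugates of the corresponding $n_\ga$, and put $U_\Sigma=\gen{\exp\Sigma}$. Then $\Ga$ normalizes $U_\Sigma$, and $\bigcup_jU_\Sigma w_j$ is $S$-stable. So, if $W_1$ is the span of the entries of all the $w_j$,
\begin{equation}\label{cover}
\text{each }\ga W\text{ is contained in }uW_1\text{ for some }u\in U_\Sigma .
\end{equation}

Let $\fg$ be the closure of $\spn\Sigma+\fu_i$. By Lemma \ref{filt}(a) it is a Lie algebra with ideal $\fu_i$. Hence $\fp=\fu_i+(\fg\cap W_1^\perp)$ is a subalgebra. By $(T_i)$ there are $x_1,\dots,x_q\in\Sigma$ forming a basis of $\fg/\fp$. The $x_j$ are locally nilpotent, so
\[
W'=\Q[x_q]\cdots\Q[x_1]W_1
\]
has finite dimension. By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebras satisfy
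\[
\mathcal U(\fg)=\sum x_q^{e_q}\cdots x_1^{e_1}\,\mathcal U(\fp)=\sum\mathcal U(\fp)\,x_1^{e_1}\cdots x_q^{e_q}.
\]

(a) Here $\fp W_1=0$, so $W'=\mathcal U(\fg)W_1$. This space is $U_\Sigma$-stable, and \eqref{cover} gives the claim.

(b) Let $y\in\fu_i\cap W'^\perp$. Every $(\ad x_1)^{e_1}\cdots(\ad x_q)^{e_q}y$ lies in $\fu_i$ and kills $W_1$. The subspace $C(W_1)$ is stable under $\ad\fp$, by Lemma \ref{filt}(a) and (d). It is also open, hence closed, in $\fu_i$. So it contains the closed $\ad\fg$-submodule generated by $y$. By Lemma \ref{filt}(a) it contains $u^{-1}yu$ for all $u\in U_\Sigma$, and $uC(W_1)u^{-1}=C(uW_1)$. With $u$ as in \eqref{cover} we get $y\in C(uW_1)\subset C(\ga W)=\ga\cdot C(W)$.
\end{proof}

\begin{proposition}\label{lin}
Every quasi-unipotent representation of a group in $\cS$ is locally finite.
\end{proposition}

\begin{proof}
We use induction on $d$, so the result is available for $\Ga/\Ga_i$ when $i<d$. By Lemma \ref{pbw}(a) it is enough to prove $(T_d)$. Statement $(T_0)$ holds because $\Ga=B\Ga_0$ with $B$ tame and $\Ga_0$ is trivial on $\fu/\fu_0$. Assume $(T_i)$ with $i<d$, and fix $x\in\fu$ and $W$.

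Take $W'$ from Lemma \ref{pbw}(b) and put $D=\bigcap_\ga\ga\cdot C(W)$. This is a $\Ga$-invariant subspace of $\fu_i$ with
\[
\fu_{i+1}+(\fu_i\cap W'^\perp)\ \subset\ D\ \subset\ \fu_{i+1}+W^\perp .
\]
By Lemma \ref{filt}(c), $\fu_i/D$ is a representation of $\Ga/\Ga_i$. Its stabilizers are open, since $(\ga\cdot y)|_{W'}$ is locally constant in $\ga$. Given $\ga$ and $y\in\fu_i$, choose finite-dimensional $\ga$-invariant spaces $W_2\supset W'$ and $W_3\supset yW_2$. Some power of $\ga$ is unipotent on $\operatorname{Hom}(W_2,W_3)$. So $\fu_i/D$ is quasi-unipotent, and by induction it is locally finite.

Put $W''=\spn(SW')$ and
\[
\fm=\spn(\Ga\cdot x)+\fu_i,\qquad\fh'=\fm\cap W'^\perp,\qquad\fh''=\fm\cap W''^\perp .
\]
Then $\fh''\subset S\cdot\fh''\subset\fh'$. By $(T_i)$, the subspace $\fh''+\fu_i$ has finite codimension in $\fm$. Its intersection with $\fh'$ is $\fh''+(\fu_i\cap W'^\perp)$, which lies in $\fh''+D$. So there is a finite-dimensional $\Phi\subset\fm$ with
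\[
x\in\Phi,\qquad\fm=\Phi+\fh''+\fu_i,\qquad\fh'\subset\Phi+\fh''+D .
\]
Since $S$ is compact, $S\cdot\Phi$ spans a finite-dimensional space modulo $\fh''$. Hence $S\cdot\Phi\subset\Phi+\fh''+\Psi$ for a finite-dimensional $\Psi\subset\fu_i$. Let $D'=D+\spn(\Ga\cdot\Psi)$. By the previous paragraph $D'/D$ has finite dimension.

The space $\Phi+\fh''+D'$ is now $S$-stable, so it contains $\Ga\cdot x$. It has finite dimension modulo $\fh''+D$, and $\fh''+D\subset\fu_{i+1}+W^\perp$. This proves $(T_{i+1})$.
\end{proof}

In finite dimension no hypothesis on the group is needed (compare \cite[Theorem 4.1]{R1}). The proof is Burnside's trace argument.

\begin{lemma}\label{fd}
Let $V\ne0$ be a finite-dimensional quasi-unipotent representation of a locally compact group $\Lambda$. Then some non-zero vector has finite orbit. If $\Lambda$ is compactly generated, every orbit generates a finitely generated abelian group.
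\end{lemma}

\begin{proof}
On an irreducible subquotient, $\Lambda$ spans a simple algebra, whose trace form is non-degenerate. An element $\ga$ is thus determined there by finitely many traces $\operatorname{tr}(\ga\ga_j)$ with $\ga_j\in\Lambda$. These are integers of absolute value at most $\dim V$. So $\Lambda$ has finite image on every irreducible subquotient, which gives the first claim.

If $\Lambda$ is compactly generated, its image in $GL(V)$ is finitely generated and virtually unipotent. It is therefore a product of finitely many cyclic groups. Each $\Z[\ga^{\pm1}]v$ is a finitely generated group, and the second claim follows.
\end{proof}

\section{Distal actions}

We now assemble the local to global theorem. The following known facts will be used.

\begin{enumerate}
\item[(F1)] Let $N$ be a compact invariant normal subgroup of $G$, or the identity component $G^0$. An action is distal on $G$ if and only if it is distal on $N$ and on $G/N$ \cite[Theorems 3.1 and 3.3]{RS1}.
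\item[(F2)] A pointwise distal action on a Lie group is distal (\cite{Ab} and \cite{CG}; see \cite[Section 3]{RS2}).
\item[(F3)] For an action on a compact metrizable group, ergodicity is equivalent to the existence of a dense orbit. It is also equivalent to the class of every non-trivial irreducible representation having infinite orbit \cite[Theorem 2.1]{Be}.
\item[(F4)] A compact connected group modulo its centre is a direct product of centre-free compact connected simple Lie groups \cite[Theorem 9.24]{HM}.
\end{enumerate}

\begin{lemma}\label{dual}
Let $\alpha$ be a distal automorphism of a compact abelian group $L$. Then every $\chi\in\hat L$ is killed by some $(\alpha^m-1)^k$.
\end{lemma}

\begin{proof}
The module $M=\Z[\alpha^{\pm1}]\chi$ is Noetherian. The elements killed by operators of this form make up a submodule $M'$, which is killed by a single one. So $M/M'$ has no non-zero element with finite $\alpha$-orbit. Its dual is a metrizable subquotient of $L$. There $\alpha$ has a dense orbit by (F3) and is distal by (F1). Hence $M=M'$.
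\end{proof}

\begin{proposition}\label{cpt}
Suppose that all periodic actions of $\Ga$ have finite orbits and that all quasi-unipotent representations of $\Ga$ are locally finite. Then every pointwise distal action of $\Ga$ on a compact group $K$ is distal.
\end{proposition}

\begin{proof}
Apply (F1) to the series $K\supset K^0\supset Z(K^0)$. By (F4), three cases remain.

\smallskip\noindent\textbf{Case (i):} $K$ is totally disconnected. By Lemma \ref{one}, the action on the set of open subgroups of $K$ is periodic. So each open subgroup has finite orbit and contains an invariant open subgroup.

\smallskip\noindent\textbf{Case (ii):} $K$ is a product of centre-free connected simple Lie groups. The factors are the minimal closed normal subgroups, and $\Ga$ permutes them with open stabilizers. If a factor had infinite $\ga$-orbit, its elements would satisfy $\ga^n(x)\to e$. So this action is periodic and has finite orbits. On the product of the factors in one orbit, $\Ga$ preserves the Killing metric. Hence $\Ga$ is distal.

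\smallskip\noindent\textbf{Case (iii):} $K$ is abelian. We argue as in \cite[Proposition 2.1]{R1}. Suppose $\ga_\lambda(x)\to e$ along a net, with $x\ne e$. Let $L$ be the closed subgroup generated by $\Ga(x)$.

Some non-trivial $\chi\in\hat L$ has finite orbit. Indeed, by Lemma \ref{dual} the action on the torsion subgroup of $\hat L$ is periodic, so any non-trivial torsion character will do. If there is none, $\hat L$ embeds in the quasi-unipotent representation $\hat L\otimes\Q$. This is locally finite, and Lemma \ref{fd} applies.

Pass to a subnet on which all $\ga_\lambda$ induce the same permutation of $\Ga\chi$. For $\psi\in\Ga\chi$ we get $\psi(x)=(\ga_\lambda\psi)(\ga_\lambda(x))\to1$. So $\chi$ is trivial on $\Ga(x)$ and hence on $L$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\Ga\in\cS$, for instance a compactly generated solvable group, act on a locally compact group $G$. Then the following are equivalent:
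\begin{enumerate}
\item[(1)] every element of $\Ga$ is distal on $G$;
\item[(2)] $\Ga$ is distal on $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (1)$\Rightarrow$(2) needs proof. Let $K$ be the largest compact normal subgroup of $G^0$. It is $\Ga$-invariant and $G^0/K$ is a Lie group. By (F1) the actions on $K$, $G^0/K$ and $G/G^0$ are pointwise distal. The first is distal by Corollary \ref{permS} and Propositions \ref{lin} and \ref{cpt}. The second is distal by (F2), and the third by Theorem \ref{td}. Now apply (F1) again.
\end{proof}

Applying Theorems \ref{main} and \ref{td} to conjugation gives the next statement. It was known for generalized $\FC$-groups \cite{JR,RS2} and for metrizable totally disconnected metabelian groups \cite[Theorem 2.15]{JR}.

\begin{corollary}
Let $G\in\cS$ have all its inner automorphisms distal. Then the conjugation action of $G$ is distal. If $G$ is totally disconnected, it has arbitrarily small compact open normal subgroups.
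\end{corollary}

For actions on compact groups we can remove compact generation and obtain an exact criterion. Its hypothesis holds for every $\sigma$-compact solvable group and every countable locally solvable group.

\begin{theorem}\label{crit}
Let $\Ga$ be the union of an increasing sequence of open subgroups $\Lambda_n\in\cS$. Then the following are equivalent:
\begin{enumerate}
\item[(1)] every pointwise distal action of $\Ga$ on a compact group is distal;
\item[(2)] every open subgroup containing a positive power of each element of $\Ga$ has finite index.
\end{enumerate}
\end{theorem}

\begin{proof}
The subgroups in (2) are exactly the point stabilizers of periodic actions. So (2) says that periodic actions have finite orbits. If $X$ is an infinite orbit of a periodic action, then $\Ga$ is pointwise distal on $(\Z/2\Z)^X$. It is not distal, since the orbit of a function supported at one point accumulates at $0$. Thus (1) implies (2).

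Assume (2). By Proposition \ref{cpt} it suffices to show that any vector $v$ in a quasi-unipotent representation has an orbit of finite-dimensional span. By Proposition \ref{lin} and Lemma \ref{fd}, the group $M_n$ generated by $\Lambda_nv$ is free abelian of finite rank. Suppose the ranks are unbounded. After passing to a subsequence they increase strictly.

Let $k_1=2$, and let $k_{n+1}$ be $k_n$ times the order of the torsion subgroup of $M_{n+1}/M_n$. Then
\begin{equation}\label{cong}
k_{n+1}M_{n+1}\cap M_n\subset k_nM_n .
\end{equation}
Let $N_n$ be the kernel of the action of $\Lambda_n$ on $M_n/k_nM_n$. It is open, normal and of finite index in $\Lambda_n$. So $H=\bigcup_mN_m\cdots N_1$ is an open subgroup containing a power of each element. By (2), $\Ga=H\Lambda_n$ for some $n$.

Each vector of $\Ga v$ therefore lies in some $N_m\cdots N_{n+1}M_n$, and hence in
\[
M_n+k_{n+1}M_{n+1}+\dots+k_mM_m .
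\]
If the vector belongs to $M_{n+1}$, then \eqref{cong} lets us remove the terms of index greater than $n+1$, starting from the last. Hence $M_{n+1}=M_n+k_{n+1}M_{n+1}$. This is impossible, because $M_{n+1}/M_n$ is infinite and finitely generated.
\end{proof}

We do not know whether (1) and (2) are equivalent for arbitrary groups. Infinite finitely generated torsion groups violate (2), but none of them is elementary amenable. One might therefore expect Theorem \ref{main} to hold for all finitely generated elementary amenable groups. It does not.

\begin{example}\label{ex}
We construct a two-generator group $\Ga=L\rtimes\Z$, with $L$ locally finite, that acts ergodically on an infinite-dimensional torus although all its elements are distal.

For $i\ge1$ let $q_i=i!$ and $C_i=(\Z/4q_i\Z)\times\{i\}$, and let $X=\bigcup_iC_i$. Put $t(x,i)=(x+1,i)$. Let $\sigma_{i,j}$ be the transposition of $(2q_i+j,i)$ and $(j,i+1)$, so that $t\sigma_{i,j}t^{-1}=\sigma_{i,j+1}$. Define
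\[
a_j=\prod_{i\ge1}\sigma_{i,j}\,\sigma_{i,j+q_i}=t^ja_0t^{-j},
\]
a product of disjoint transpositions. The group $\Ga=\gen{t,a_0}$ is transitive on $X$, and $L=\gen{a_j:j\in\Z}$ is normal in it.

Fix $r$ and consider the transpositions $\sigma_{i,j}$ with $-r\le j\le q_i+r$. When $i$ is large, each of them is disjoint from all the others in this family. So outside a finite invariant set, $\gen{a_j:|j|\le r}$ has orbits of size at most two. This group is therefore finite. Thus $L$ is locally finite and $\Ga=L\rtimes\gen t$.

We claim that every $g\in\Ga$ has finite orbits. It suffices to treat $g=a_{j_1}\cdots a_{j_m}t^k$ with $k>0$ and all $|j_\nu|\le r$. Take $i\ge k$ large. Let $l$ be obtained from $a_{j_1}\cdots a_{j_m}$ by deleting all transpositions with first index $i$, and put
\[
\tau=\prod_{\nu=1}^m\sigma_{i,j_\nu}\sigma_{i,j_\nu+q_i},\qquad
\rho=\prod_{\nu=1}^m\ \prod_{p=0}^{q_i/k-1}\sigma_{i,j_\nu+pk}.
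\]
The transpositions here commute with each other and with $l$. So $g=l\tau t^k$ and $\rho^2=1$, and telescoping gives $\rho\,t^k\rho t^{-k}=\tau$. Hence $g=\rho(lt^k)\rho^{-1}$. Now $lt^k$ preserves $Y_i=C_1\cup\dots\cup C_i$. So $g$ preserves the finite set $\rho(Y_i)$, which contains $Y_{i-1}$. As $i$ is arbitrarily large, the claim follows.

Let $\Ga$ permute the coordinates of $K=(\mathbb R/\Z)^X$. For each $g$, the group $K$ is a product of tori on which $g$ has finite order, so $g$ is distal. A non-trivial character has finite non-empty support in $X$, hence infinite $\Ga$-orbit. By (F3), $\Ga$ is ergodic and not distal.
\end{example}

\section{Ergodic automorphisms}

In this section $\Ga$ is discrete and finitely generated, $\Ga'=[\Ga,\Ga]$, and $K$ is a compact metrizable group.

\begin{definition}
Let $\Ga$ act on $K$, and let $Z$ be the centralizer of the image of $\Ga$ in $\operatorname{Aut}(K)$. The action satisfies the \emph{chain condition} if every decreasing sequence of closed subgroups invariant under both $\Ga$ and $Z$ is eventually constant.
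\end{definition}

The usual descending chain condition for $\Ga$ implies this one. For abelian $\Ga$ it is the hypothesis of \cite{R2}, where an example for $\Z^2$ shows that it cannot be omitted. It holds for every action on the dual of $\Q^r$, which is the case to which \cite[Theorem 4.2]{R1} is reduced.

We test modules for finite generation over $\Z\Ga'$, in the spirit of Bieri and Strebel \cite{BS}. We use P.~Hall's theorem that integral group rings of finitely generated nilpotent groups are Noetherian.

\begin{lemma}\label{dist}
Let $\Ga$ be torsion-free nilpotent. A $\Z\Ga$-module $P$ that is finitely generated over $\Z\Ga'$ is finitely generated over $\Z$.
\end{lemma}

\begin{proof}
Let $S\ni1$ be a finite symmetric generating set, with word length $|\cdot|$. Choose a finitely generated subgroup $W$ with $P=\Z\Ga'W$, and a finite $F\subset\Ga'$ with $SW\subset\sum_{f\in F}fW$. If $g=s_1\cdots s_n$ and $g_k=s_1\cdots s_k$, then by induction $gW\subset\sum_hhW$, where $h$ runs over the products
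\[
h=(g_{n-1}f_ng_{n-1}^{-1})\cdots(g_1f_2g_1^{-1})f_1,\qquad f_k\in F .
\]
We show that $|h|=o(n)$ uniformly. Then for large $n$ the group generated by $S^{n-1}W$ contains $S^nW$. It is thus $\Ga$-invariant and equals $P$.

Embed $\Ga$ as a lattice in a simply connected nilpotent Lie group. Write its Lie algebra as $\fn=\fn_1\oplus\dots\oplus\fn_c$, where $\bigoplus_{l\ge j}\fn_l$ is the $j$-th term of the lower central series. By \cite{Gu}, $|g|$ agrees with $\max_j\|(\log g)_j\|^{1/j}$ up to multiplicative and additive constants. Put $\|x\|_n=\sum_jn^{-j}\|x_j\|$. All constants below are independent of $n$.

We have $\|[x,y]\|_n\le C\|x\|_n\|y\|_n$ and $\|\log g_k\|_n=O(1)$. Also $\|\log f\|_n=O(n^{-2})$ for $f\in F$, since $\log f\in[\fn,\fn]$. So the logarithm of each of the $n$ factors of $h$ has norm $O(n^{-2})$. For $\|x\|_n,\|y\|_n\le1$ the Campbell--Hausdorff formula gives $\|\log(e^xe^y)\|_n\le\|x\|_n+C'\|y\|_n$. Hence $\|\log h\|_n=O(1/n)$, and $|h|=O(n^{1-1/c})$.
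\end{proof}

\begin{lemma}\label{mod}
Let $\Ga$ be torsion-free nilpotent and $Z$ any group. Let $M$ be a Noetherian $\Z[\Ga\times Z]$-module whose non-zero elements have infinite $\Ga$-orbits. Then there are a subgroup $\Lambda$ of finite index in $\Ga$ and finitely many subgroups of infinite index, such that no $\ga\in\Lambda$ outside these has a non-zero periodic point in $M$.
\end{lemma}

\begin{proof}
Let $M_0$ be the submodule of all $u$ for which $\Z\Ga u$ is finitely generated over $\Z$, and put $P=M/M_0$. Since $\Z\Ga$ is Noetherian, no non-zero $\Ga$-submodule of $P$ is finitely generated over $\Z$. It suffices to exclude periodic points in $P$ and in $M_0$.

For $\ga\in\Ga$ let $P_\ga$ be the set of $u\in P$ for which $\Z\gen{\Ga',\ga}u$ is finitely generated over $\Z\Ga'$. It contains all $\ga$-periodic points. It is a submodule, because $\gen{\Ga',\ga}$ is normal and $\Z\Ga'$ is Noetherian. If $u$ lies in the submodule $P_{\ga_1}\cap\dots\cap P_{\ga_k}$, then applying the $\ga_l$ in turn shows that $\Z\gen{\Ga',\ga_1,\dots,\ga_k}u$ is finitely generated over $\Z\Ga'$.

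Being Noetherian, $P$ has a submodule $U_1\oplus\dots\oplus U_r$ that meets every non-zero submodule and in which each $U_j$ is uniform: any two of its non-zero submodules meet. So
\[
H_j=\{\ga\in\Ga:P_\ga\cap U_j\neq0\}
\]
is a subgroup containing $\Ga'$. If $P_\ga\ne0$, projection to the summands shows that $\ga$ lies in some $H_j$. Suppose $H_j$ had finite index. Take generators $\ga_1,\dots,\ga_k$ of $H_j$ and a non-zero $u\in U_j\cap\bigcap_lP_{\ga_l}$. Then $\Z\Ga u$ is finitely generated over $\Z\Ga'$, hence over $\Z$ by Lemma \ref{dist}. This is a contradiction.

The group $M_0$ is torsion-free, since a torsion element of it has finite orbit. Also $M_0=\sum_{z\in Z}zL$ for a $\Ga$-submodule $L\cong\Z^n$. The characteristic polynomial of $\ga$ on $L$ kills $M_0$. So $\ga$ has no non-zero periodic point in $M_0$ unless it has a root of unity as an eigenvalue on $L$.

Choose $\Lambda$ of finite index whose image in $GL(L\otimes\mathbb C)$ has connected Zariski closure. This closure is nilpotent. So $L\otimes\mathbb C$ is a sum of generalized weight spaces for finitely many characters $\chi_j\colon\Lambda\to\mathbb C^\times$, and each of these spaces contains a common eigenvector. The kernel of $\chi_j$ fixes a non-zero vector of $L\otimes\mathbb C$, hence one of $L$, and so has infinite index. As $\chi_j(\Lambda)$ is finitely generated, the $\ga\in\Lambda$ with $\chi_j(\ga)$ a root of unity form a subgroup of infinite index.
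\end{proof}

\begin{theorem}\label{erg}
Let a finitely generated virtually nilpotent group $\Ga$ act ergodically on a compact metrizable group $K$, and assume the chain condition. Then some element of $\Ga$ is ergodic on $K$.
\end{theorem}

\begin{proof}
Let $M$ be the group of one-dimensional characters of $K$. Let $\mathcal N$ be the set of closed normal subgroups $N$ for which $K/N$ is a non-abelian simple Lie group, finite or connected.

\smallskip\noindent\textbf{Step 1:} \emph{A non-ergodic automorphism $\alpha$ has a periodic point in $M\setminus\{0\}$ or in $\mathcal N$.} By (F3), $\pi\circ\alpha^m$ is equivalent to $\pi$ for some $m\ge1$ and some non-trivial irreducible $\pi$. So $\alpha^m$ acts on $L=\pi(K)$ through the normalizer of $L$ in the unitary group. Replacing $m$ by a multiple, it acts through the identity component of this normalizer. It then fixes the class of every irreducible representation of $L$, and hence every closed normal subgroup of $L$. Finally, a non-trivial compact Lie group has a non-trivial one-dimensional character or a non-abelian simple quotient.

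\smallskip\noindent\textbf{Step 2:} \emph{The module $M$ is Noetherian over $\Z[\Ga\times Z]$, and $\Ga\times Z$ has finitely many orbits on $\mathcal N$.} The first claim is dual to the chain condition. For the second, fix $N\in\mathcal N$. Every other member of $\mathcal N$ maps onto $K/N$. So does every finite intersection of other members, since $K/N$ is perfect. By compactness so does every intersection of them. Thus the intersections over an increasing sequence of unions of orbits decrease strictly, and the chain condition applies.

\smallskip\noindent\textbf{Step 3.} Replace $\Ga$ by a torsion-free nilpotent normal subgroup of finite index, keeping the same group $Z$. It is still ergodic by (F3). The conclusions of Step 2 persist, because a Noetherian module remains Noetherian over a normal subgroup of finite index \cite{Wi}. By (F3), Lemma \ref{mod} applies to $M$.

For $N\in\mathcal N$ the outer automorphism group of $K/N$ is finite. So by (F3) the stabilizer $\Ga_N$ has infinite index. Since $\Ga$ is finitely generated and nilpotent, $\Ga_N\Ga'$ has infinite index too. Hence so does the subgroup $I_N$ of elements having a positive power in $\Ga_N\Ga'$. This subgroup contains every $\ga$ for which $N$ is periodic. It depends only on the $(\Ga\times Z)$-orbit of $N$, so there are only finitely many $I_N$.

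By B.~H.~Neumann's lemma, the group $\Lambda$ of Lemma \ref{mod} is not covered by finitely many subgroups of infinite index. So some $\ga\in\Lambda$ has no periodic point in $M\setminus\{0\}$ or in $\mathcal N$. By Step 1 it is ergodic.
\end{proof}

The converse rests on the construction in \cite[Example 4.1]{R1}, carried out over an arbitrary field.

\begin{theorem}\label{conv}
For a finitely generated solvable group $\Ga$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\Ga$ is virtually nilpotent;
\item[(2)] in every ergodic action of $\Ga$ on a compact metrizable group satisfying the chain condition, some element is ergodic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{erg} gives (1)$\Rightarrow$(2). Suppose $\Ga$ is not virtually nilpotent. By a theorem of Groves (see \cite[Theorem 1.6 and Sections 4--5]{Bre}), there are a normal subgroup $\Lambda$ of finite index, a countable field $k$, and a homomorphism
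\[
\Lambda\to\left\{\begin{pmatrix}a&b\\0&1\end{pmatrix}:a\in k^\times,\ b\in k\right\}
\]
whose image is not virtually nilpotent. In this matrix group the stabilizer of a non-zero vector is abelian. So non-zero vectors of $k^2$ have infinite $\Lambda$-orbits. On the other hand, each of the matrices fixes a non-zero vector.

Let $M$ be the $k\Ga$-module induced from $k^2$, and let $K$ be the dual of the discrete group $M$. Non-zero elements of $M$ have infinite $\Ga$-orbits, while every $\ga\in\Ga$ has a power that fixes one of them. By (F3), $\Ga$ is ergodic on $K$ and none of its elements is. The chain condition holds because $k^\times\subset Z$ and $\dim_kM$ is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, Distal automorphism groups of Lie groups, \emph{J. Reine Angew. Math.} 329 (1981).

\bibitem{Be} D. Berend, Ergodic semigroups of epimorphisms, \emph{Trans. Amer. Math. Soc.} 289 (1985).

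\bibitem{BG} V. Bergelson and A. Gorodnik, Ergodicity and mixing of non-commuting epimorphisms, \emph{Proc. London Math. Soc.} 95 (2007).

\bibitem{BS} R. Bieri and R. Strebel, Valuations and finitely presented metabelian groups, \emph{Proc. London Math. Soc.} 41 (1980).

\bibitem{Bre} E. Breuillard, On uniform exponential growth for solvable groups, \emph{Pure Appl. Math. Q.} 3 (2007); arXiv:math/0602076.

\bibitem{Bro} C. J. B. Brookes, Engel elements of soluble groups, \emph{Bull. London Math. Soc.} 18 (1986).

\bibitem{CK} D. Carter and G. Keller, Bounded elementary generation of $SL_n(\mathcal O)$, \emph{Amer. J. Math.} 105 (1983).

\bibitem{CG} J.-P. Conze and Y. Guivarc'h, Remarques sur la distalit\'e dans les espaces vectoriels, \emph{C. R. Acad. Sci. Paris} 278 (1974).

\bibitem{GM} S. Grosser and M. Moskowitz, Compactness conditions in topological groups, \emph{J. Reine Angew. Math.} 246 (1971).

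\bibitem{Gu} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, \emph{Bull. Soc. Math. France} 101 (1973).

\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The Structure of Compact Groups}, de Gruyter, 1998.

\bibitem{JR} W. Jaworski and C. R. E. Raja, The Choquet--Deny theorem and distal properties of totally disconnected locally compact groups of polynomial growth, \emph{New York J. Math.} 13 (2007); arXiv:math/0702407.

\bibitem{Kr} P. H. Kropholler, On finitely generated soluble groups with no large wreath product sections, \emph{Proc. London Math. Soc.} 49 (1984).

\bibitem{Pa} D. S. Passman, Some isolated subsets of infinite solvable groups, \emph{Pacific J. Math.} 45 (1973).

\bibitem{R1} C. R. E. Raja, Distal actions and ergodic actions on compact groups, \emph{New York J. Math.} 15 (2009). Results are numbered here as in the 2007 preprint, arXiv:0704.3911.

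\bibitem{R2} C. R. E. Raja, On the existence of ergodic automorphisms in ergodic $\Z^d$-actions on compact groups, \emph{Ergodic Theory Dynam. Systems} 30 (2010); arXiv:0904.0848.

\bibitem{RS1} C. R. E. Raja and R. Shah, Distal actions and shifted convolution property, \emph{Israel J. Math.} 177 (2010); arXiv:0806.1820.

\bibitem{RS2} C. R. E. Raja and R. Shah, Some properties of distal actions on locally compact groups, \emph{Ergodic Theory Dynam. Systems} 39 (2019); arXiv:1201.4287.

\bibitem{Sc} K. Schmidt, Automorphisms of compact abelian groups and affine varieties, \emph{Proc. London Math. Soc.} 61 (1990).

\bibitem{Wi} J. S. Wilson, Some properties of groups inherited by normal subgroups of finite index, \emph{Math. Z.} 114 (1970).

\end{thebibliography}

\end{document}
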